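\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}
\newcommand{\cH}{\mathscr H}
\newcommand{\cX}{\mathscr X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The continuous Anderson hamiltonian in dimension two\\ as an operator with bounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Allez and Chouk that attaches a self-adjoint operator $-\Delta+\xi$ on the two dimensional torus to every enhanced potential of regularity $\alpha\in(-4/3,-1)$. One Neumann series rewrites the renormalized potential as $\Delta W+|\nabla W|^2+U$, where $W$ and $U$ are bounded functions. The operator is then a weighted Laplacian plus a bounded potential. Self-adjointness, discreteness of the spectrum and the Lipschitz continuity of the eigenvalues and of the resolvent follow by elementary arguments. The eigenvalue estimate is uniform in the size of the torus and improves on the original one.
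\end{abstract}

\tableofcontents

\section{Introduction and main results}

The purpose of this paper is to give a simpler construction of the Anderson hamiltonian
\[
\cH=-\Delta+\xi
\]
on the torus $\T_L^2=\R^2/(L\mathbb Z)^2$. The potential $\xi$ belongs to the H\"older--Besov space $\cC^\alpha$ with $-4/3<\alpha<-1$, as white noise almost surely does. In dimension one, Fukushima and Nakao \cite{FN} defined the white noise operator by its quadratic form on $H^1$. Below regularity $-1$ this form has no meaning. Allez and Chouk \cite{AC} showed that $\cH$ can still be defined once $\xi$ is enhanced by a second distribution $\Xi_2$. Their proof uses the paracontrolled calculus of \cite{GIP}. It needs a commutator lemma, two successive expansions of the functions in the domain, and separate fixed point arguments for density, invertibility and approximation.

Later constructions use paracontrolled calculus \cite{GUZ,Mou}, regularity structures \cite{Lab} or the parabolic equation \cite{HsL,FMM}. The simplest one we know, and the closest to ours, is that of Mouzard and Ouhabaz \cite{MO}. Like the earlier work of Matsuda and van Zuijlen \cite{MvZ}, it applies the substitution $f=e^Xv$ of Hairer and Labb\'e \cite{HL} to the quadratic form, with $\Delta X\approx\xi$ (see \cite{Zac,MZ,Mac} for recent developments). Up to a bounded term, the form becomes
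\begin{equation}\label{eq:old}
\int e^{2X}|\nabla v|^2-\langle Z,e^{2X}v^2\rangle ,
\end{equation}
where the distribution $Z$ is the renormalized square of $\nabla X$. In \cite{MO} the second term is controlled by product, duality and interpolation inequalities in Besov spaces, with constants that are exponential in $X$. For white noise this gives self-adjointness, a discrete spectrum and convergence of the forms. The Lipschitz estimates of \cite{AC} for the eigenvalues and the resolvent are not treated there.

Our approach is to remove the distribution $Z$ before the form is written. We solve the linear equation
\begin{equation}\label{eq:Y}
(a-\Delta)Y=Z+2\nabla X\cdot\nabla Y
\end{equation}
for one large $a$, and put $W=X+Y$. In the variable $v=e^{-W}f$ the form is
\begin{equation}\label{eq:new}
\int e^{2W}\big(|\nabla v|^2+Uv^2\big),\qquad U=-X-aY-|\nabla Y|^2\in L^\infty .
\end{equation}
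It is closed and bounded below on $H^1$ by inspection, so the inequalities needed for \eqref{eq:old} disappear. Moreover, two forms of this kind can be compared pointwise under the integral. This gives the quantitative part of the theorem in a few lines.

We now state the result. All functions are real valued, and the products $\prec$ and $\circ$ are recalled in Section~\ref{sec:besov}. Throughout the paper,
\[
\alpha\in(-\tfrac43,-1),\qquad s:=\alpha+2\in(\tfrac23,1),\qquad X:=-(1-\Delta)^{-1}\xi .
\]
The function $X$ is written $\sigma(D)\xi$ in \cite{AC}. A \emph{smooth lift} is a pair $(\xi,\xi\circ X+c)$ with $\xi\in C^\infty(\T^2_L)$ and $c\in\R$. As in \cite{AC}, the space $\cX^\alpha$ is the closure of the set of smooth lifts in $\cC^\alpha\times\cC^{2\alpha+2}$. Its elements are written $\Xi=(\xi,\Xi_2)$, and $\|\Xi\|$ is the sum of the norms of the two components. For $2/3<\gamma<s$, the space of paracontrolled distributions is
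\[
\cD^\gamma_\xi:=\{f\in H^\gamma:\ f^\sharp:=f-f\prec X\in H^{2\gamma}\},
\qquad \|f\|_{\cD_\xi^\gamma}^2:=\|f\|_{H^\gamma}^2+\|f^\sharp\|_{H^{2\gamma}}^2 .
\]
The following is \cite[Theorem 1.1]{AC}, with the min-max principle in the precise form of \cite[Lemma 4.26]{AC} and a stronger bound in item 4.

\begin{theorem}\label{main}
The set $\cX^\alpha$ is a Banach space. There is a unique family of self-adjoint operators $\cH(\Xi):\cD_\Xi\to L^2(\T_L^2)$, indexed by $\Xi\in\cX^\alpha$, with the properties below. Each domain $\cD_\Xi$ is dense in $L^2$ and is a Hilbert space for the graph norm.
\begin{enumerate}
\item If $\Xi=(\xi,\xi\circ X+c)$ is a smooth lift, then $\cD_\Xi=H^2$ and $\cH(\Xi)f=-\Delta f+(\xi+c)f$.
\item The spectrum of $\cH(\Xi)$ consists of real eigenvalues $\Lambda_1(\Xi)\le\Lambda_2(\Xi)\le\cdots$, repeated according to their finite multiplicities and tending to $+\infty$. The space $L^2$ is the orthogonal sum of the eigenspaces.
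\item Let $2/3<\gamma<s$. Then $\cD_\Xi$ is a dense subspace of $\cD_\xi^\gamma$, and $\cH(\Xi)$ extends to a bounded map $\cD_\xi^\gamma\to H^{2\gamma-2}$. For both $D=\cD_\Xi$ and $D=\cD_\xi^\gamma$,
\[
\Lambda_n(\Xi)=\inf_{\substack{F\subset D\\ \dim F=n}}\ \sup_{\substack{f\in F\\ \|f\|_{L^2}=1}}\langle\cH(\Xi)f,f\rangle .
\]
\item There is a constant $C$, depending on $\alpha$ but not on $L$, such that for all $n\ge1$ and $\Xi,\tilde\Xi\in\cX^\alpha$,
\begin{equation}\label{eq:lip}
|\Lambda_n(\Xi)-\Lambda_n(\tilde\Xi)|\le C\,(1+\Lambda_n(0))^{|\alpha|/2}\,\|\Xi-\tilde\Xi\|\,(1+\|\Xi\|+\|\tilde\Xi\|)^{7}.
\end{equation}
Here $\Lambda_n(0)$ is the $n$-th eigenvalue of $-\Delta$.
\item Let $z\in\R$ and $0\le\gamma<s$. The set of $\Xi$ for which $-z$ is not an eigenvalue of $\cH(\Xi)$ is open. On this set, $\Xi\mapsto(z+\cH(\Xi))^{-1}$ is locally Lipschitz for the norm of $\mathcal L(L^2,H^\gamma)$.
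\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{AC}, the exponent $7$ in \eqref{eq:lip} is an unspecified $M$, and the factor $(1+\Lambda_n(0))^{|\alpha|/2}$ is replaced by
\[
n\Big(1+n^{\frac{2\gamma-\alpha}{\alpha+2}}+(1+\Lambda_n(0))^{2\gamma}\Big)^2 .
\]
So \eqref{eq:lip} implies that bound for all $\gamma\ge|\alpha|/8$. This includes the range $-\alpha/2<\gamma<\alpha+2$ in which it is proved in \cite[Proposition 4.28]{AC}. For $L\ge1$ it implies the bound for every $\gamma$, since then $\Lambda_n(0)\lesssim n$.

No smaller exponent holds uniformly as $L\to0$. Indeed, let $\kappa=2\pi/L\ge1$ and $\xi=\cos(2\kappa x_1)$, and let $\Xi^t$ be the smooth lift of $t\xi$ with $c=0$. As $t\downarrow0$, first order perturbation theory gives $\Lambda_2(\Xi^t)=\kappa^2-t/2+o(t)$, while $\|\Xi^t\|\lesssim t\kappa^\alpha+O(t^2)$. The Lipschitz constant of $\Lambda_2$ near $0$ is therefore at least of order $\kappa^{|\alpha|}=\Lambda_2(0)^{|\alpha|/2}$.
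\end{remark}

\begin{remark}
Theorem~\ref{main} is deterministic. It shows that whenever smooth lifts $(\xi_\eps,\xi_\eps\circ X_\eps+c_\eps)$ converge in $\cX^\alpha$, the operators $-\Delta+\xi_\eps+c_\eps$ converge in the norm resolvent sense, and their eigenvalues converge. For mollified white noise, the convergence of the lifts is a separate Gaussian computation \cite[Theorem 1.4]{AC}. We neither use nor reprove the probabilistic results of \cite{AC}.
\end{remark}

The proof uses only textbook facts, which are stated below, and no result of \cite{AC}. Besides the exponential substitution and its use in quadratic forms, we borrow the following ideas. Equation \eqref{eq:Y} is the equation behind Zvonkin's transformation for diffusions with distributional drift \cite{FIR,ZZ}. An exponential transform is combined with an auxiliary linear equation in the work of Jagannath and Perkowski \cite{JP} on $\Phi^4_3$. Formula \eqref{eq:new} is a variant of the classical ground state representation, for which see \cite{JMV} in the case of distributional potentials. That representation has been applied to the Anderson hamiltonian after the operator and its positive ground state were constructed, for instance in \cite{Moe}. Our point is that \eqref{eq:Y} supplies a substitute for the ground state in advance, and that the whole theorem follows from it.

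The construction and the estimates occupy Sections~\ref{sec:bounded}, \ref{sec:reduction} and \ref{sec:proof}. Section~\ref{sec:para} is needed only because item 3 mentions $\cD_\xi^\gamma$. The appendix shows that $\cX^\alpha$ is a linear space.

\section{Besov spaces and classical estimates}\label{sec:besov}

We regard distributions on $\T_L^2$ as periodic distributions on $\R^2$. Estimates in H\"older--Besov norms are then estimates on $\R^2$, so their constants do not depend on $L$.

Let $(\Delta_j)_{j\ge-1}$ be the Littlewood--Paley blocks \cite[Chapter 2]{BCD}. For $j\ge0$, $\Delta_j$ is the convolution with $K_j=4^jK(2^j\cdot)$, where $K$ is a Schwartz function of integral zero. We write $\|\cdot\|_\infty$ for the supremum norm. The norms of $\cC^\beta$ and $H^t$ satisfy
\[
\|u\|_\beta:=\sup_j2^{j\beta}\|\Delta_ju\|_\infty,\qquad
\|f\|_{H^t}^2\asymp\sum_j4^{jt}\|\Delta_jf\|_{L^2}^2 .
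\]
Derivatives map $\cC^\beta$ to $\cC^{\beta-1}$. For $0<\beta<1$, $\cC^\beta$ is the usual algebra of H\"older functions. With $S_{i-1}=\sum_{l\le i-2}\Delta_l$, Bony's decomposition is
\[
uv=u\prec v+u\circ v+v\prec u,\qquad
u\prec v=\sum_iS_{i-1}u\,\Delta_iv,\qquad
u\circ v=\sum_{|i-j|\le1}\Delta_iu\,\Delta_jv .
\]
For vector fields we also sum over the components.

\begin{proposition}[Bony estimates, {\cite[Theorems 2.82 and 2.85]{BCD}}]\label{prop:bony}
Each of the following quantities is at most a constant times $\|u\|_\beta\|v\|_{\beta'}$:
\[
\|u\prec v\|_{\beta+\beta'}\ \text{ if }\beta<0,\qquad
\|u\circ v\|_{\beta+\beta'}\ \text{ if }\beta+\beta'>0,\qquad
\|uv\|_{\beta}\ \text{ if }\beta<0<\beta+\beta'.
\]
\end{proposition}

\begin{proposition}[Schauder estimate]\label{prop:schauder}
Let $\beta\in\R$ and $\theta\in[0,1]$. Uniformly in $a\ge1$,
\[
\|(a-\Delta)^{-1}u\|_{\beta+2-2\theta}\lesssim a^{-\theta}\|u\|_\beta .
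\]
\end{proposition}

\begin{proof}
The heat semigroup is a contraction of $L^\infty$, and $\|e^{t\Delta}\Delta_ju\|_\infty\lesssim e^{-ct4^j}\|\Delta_ju\|_\infty$ for $j\ge0$ \cite[Lemma 2.4]{BCD}. Integrating against $e^{-at}\,dt$ gives $\|\Delta_j(a-\Delta)^{-1}u\|_\infty\lesssim(a+4^j)^{-1}\|\Delta_ju\|_\infty$ for all $j\ge-1$. Finally, $a+4^j\ge a^\theta4^{j(1-\theta)}$.
\end{proof}

Let $\delta_yf:=f(\cdot-y)-f$. For $0<t<1$ and $r\in\R$, Plancherel's formula gives
\begin{equation}\label{eq:diff}
\|\delta_yf\|_{L^2}\lesssim|y|^t\|f\|_{H^t},\qquad
\|f\|_{H^{r+t}}^2\asymp\|f\|_{H^r}^2+\int_{|y|\le1}\|\delta_yf\|_{H^r}^2\,\frac{dy}{|y|^{2+2t}} .
\end{equation}
Since $\delta_y(hf)=h\,\delta_yf+(\delta_yh)f(\cdot-y)$, it follows that
\begin{equation}\label{eq:mult}
\|hf\|_{H^t}\lesssim\|h\|_s\|f\|_{H^t}\qquad\text{for }|t|<s,
\end{equation}
where negative $t$ is obtained by duality.

\section{The hamiltonian with bounded coefficients}\label{sec:bounded}

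For $W\in\cC^s$ and $U\in L^\infty$, define
\[
\nabla_Wf:=e^W\nabla(e^{-W}f),\qquad
q_{W,U}(f):=\int_{\T_L^2}\big(|\nabla_Wf|^2+Uf^2\big),\qquad f\in e^WH^1 .
\]
For $f=e^Wv$, this is the integral \eqref{eq:new}.

We use the classical representation theorem for quadratic forms \cite[Chapter 4]{Dav}. Let $q$ be a densely defined, closed, symmetric form on $L^2$, bounded below, whose domain $D(q)$ embeds compactly in $L^2$. Declare that $f\in D(\cH)$ and $\cH f=g$ when $f\in D(q)$, $g\in L^2$ and $q(f,\cdot)=\langle g,\cdot\rangle$ on $D(q)$. Then $\cH$ is self-adjoint with compact resolvent, and it has an orthonormal basis of eigenfunctions. Its eigenvalues tend to $+\infty$ and satisfy
\begin{equation}\label{eq:minmax}
\lambda_n=\inf_{\substack{F\subset D\\ \dim F=n}}\ \sup_{f\in F\setminus\{0\}}\frac{q(f)}{\|f\|_{L^2}^2}
\end{equation}
for $D=D(\cH)$ and for $D=D(q)$, hence for every linear space $D$ between the two.

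\begin{proposition}\label{prop:form}
The form $q_{W,U}$ satisfies these assumptions. Its operator $\cH_{W,U}$ is given by
\begin{equation}\label{eq:op}
\cH_{W,U}(e^Wv)=-e^{-W}\dv(e^{2W}\nabla v)+Ue^Wv,
\end{equation}
on the domain $\{e^Wv:\ v\in H^1,\ \dv(e^{2W}\nabla v)\in L^2\}$. If $W$ is smooth, the domain is $H^2$ and
\[
\cH_{W,U}=-\Delta+(\Delta W+|\nabla W|^2+U).
\]
\end{proposition}

\begin{proof}
Multiplication by $e^W$ is an automorphism of $L^2$. For $m>\|U\|_\infty$, the quantity $q_{W,U}(e^Wv)+m\|e^Wv\|_{L^2}^2$ is comparable to $\|v\|_{H^1}^2$. The assumptions hold because $H^1$ is complete, dense in $L^2$ and compactly embedded in it. Testing against $e^W\varphi$ with $\varphi\in H^1$ gives \eqref{eq:op}. If $W$ is smooth, then $e^WH^1=H^1$, and for $f=e^Wv$ the Leibniz rule gives
\[
-e^{-W}\dv(e^{2W}\nabla v)=-\Delta f+(\Delta W+|\nabla W|^2)f .
\]
This belongs to $L^2$ exactly when $f\in H^2$.
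\end{proof}

Let $\lambda_n(W,U)$ be the $n$-th eigenvalue of $\cH_{W,U}$. By \eqref{eq:minmax},
\begin{equation}\label{eq:U}
|\lambda_n(W,U)-\lambda_n(W,\tilde U)|\le\|U-\tilde U\|_\infty .
\end{equation}
The next proposition controls the dependence on $W$. Its constant does not depend on $W$, which is why no exponential of the noise appears in \eqref{eq:lip}.

\begin{proposition}\label{prop:eig}
Let $W,w\in\cC^s$ and $0\le U\in L^\infty$. Put $k:=\big(\lambda_n(W,U)+\|w\|_s^{2/s}\big)^{1/2}$. Then
\[
\lambda_n(W+w,U)-\lambda_n(W,U)\le C\,\|w\|_s\,k^{2-s}\le Ck^2,
\]
where $C$ depends only on $s$.
\end{proposition}

\begin{proof}
We may assume $w\ne0$. Put $\lambda=\lambda_n(W,U)\ge0$ and $\tau=k^{-s}\|w\|_s\le1$. Mollifying $w$ at scale $1/k$, we write $w=w_0+w_1$ with $w_1$ smooth and
\[
\|w_0\|_\infty\le C\tau,\qquad\|\nabla w_1\|_\infty\le C\tau k .
\]
The map $f\mapsto e^{w_0}f$ is a bijection from $e^WH^1$ onto $e^{W+w}H^1$, and
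\[
\nabla_{W+w}(e^{w_0}f)=e^{w_0}\big(\nabla_Wf-f\,\nabla w_1\big).
\]
Now $q_{W,U}(f)^{1/2}$ is the $L^2$ norm of the vector $(\nabla_Wf,\sqrt U f)$. The triangle inequality therefore gives
\[
\frac{q_{W+w,U}(e^{w_0}f)^{1/2}}{\|e^{w_0}f\|_{L^2}}
\le e^{2\|w_0\|_\infty}\Big(\frac{q_{W,U}(f)^{1/2}}{\|f\|_{L^2}}+\|\nabla w_1\|_\infty\Big).
\]
By \eqref{eq:minmax}, and since $\tau\le1$ and $\sqrt\lambda\le k$,
\[
\lambda_n(W+w,U)^{1/2}\le e^{2C\tau}(\sqrt\lambda+C\tau k)\le\sqrt\lambda+C'\tau k .
\]
Squaring gives $\lambda_n(W+w,U)\le\lambda+C''\tau k^2$, which is the claim.
\end{proof}

\begin{proposition}\label{prop:res}
Let $z\in\R$ and $0\le\gamma<s$. The set of $(W,U)\in\cC^s\times L^\infty$ for which $-z$ is not an eigenvalue of $\cH_{W,U}$ is open. On it, $(W,U)\mapsto(z+\cH_{W,U})^{-1}\in\mathcal L(L^2,H^\gamma)$ is locally Lipschitz.
\end{proposition}

\begin{proof}
By the Riesz representation theorem,
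\begin{equation}\label{eq:A}
Av:=v-\dv(e^{2W}\nabla v)
\end{equation}
defines an isomorphism $H^1\to H^{-1}$. The operator $Tv:=-\dv(e^{2W}\nabla v)+e^{2W}(U+z)v$ is a compact perturbation of $A$, so it is invertible if and only if it is injective. By \eqref{eq:op}, this happens exactly when $-z$ is not an eigenvalue, and then
\[
(z+\cH_{W,U})^{-1}=e^W\,T^{-1}\,e^W .
\]
The map $(W,U)\mapsto T\in\mathcal L(H^1,H^{-1})$ is locally Lipschitz, and so is inversion on the open set of isomorphisms. The map $W\mapsto e^W$ is locally Lipschitz in the algebra $\cC^s$. By \eqref{eq:mult}, the outer factors $L^2\to H^{-1}$ and $H^1\to H^\gamma$ are therefore locally Lipschitz too.
\end{proof}

\section{The Schr\"odinger operator with singular potential}

\subsection{Reduction to bounded coefficients}\label{sec:reduction}

The following lemma is the only step of the construction in which distributions are multiplied. For $R\ge1$, let $B_R:=\{\Xi\in\cX^\alpha:\|\Xi\|<R\}$.

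\begin{lemma}\label{lem:key}
There is a map $\Xi\mapsto(W,U)$ from $B_R$ to $\cC^s\times L^\infty$, vanishing at $0$, such that
\begin{equation}\label{eq:WU}
\|W-\tilde W\|_s\lesssim R\,\|\Xi-\tilde\Xi\|,\qquad\|U-\tilde U\|_\infty\lesssim R^7\,\|\Xi-\tilde\Xi\|,
\end{equation}
with constants depending only on $\alpha$. If $\Xi=(\xi,\xi\circ X+c)$ is a smooth lift, then $W$ is smooth and
\begin{equation}\label{eq:riccati}
\xi+c=\Delta W+|\nabla W|^2+U .
\end{equation}
\end{lemma}

\begin{proof}
Write $\eps=\|\Xi-\tilde\Xi\|$. We have $\|X\|_s\lesssim\|\xi\|_\alpha$ and $\Delta X=X+\xi$. Define
\begin{equation}\label{eq:Z}
Z:=2\,\nabla X\prec\nabla X+(\tfrac12\Delta-1)(X\circ X)-\Xi_2 .
\end{equation}
By Proposition~\ref{prop:bony}, the first two terms are bounded quadratic maps $\cC^s\to\cC^{2s-2}$. Since $2s-2=2\alpha+2$, we get $\|Z\|_{2s-2}\lesssim R^2$ and $\|Z-\tilde Z\|_{2s-2}\lesssim R\eps$. For a smooth lift, the Leibniz rule gives $(\frac12\Delta-1)(X\circ X)=\nabla X\circ\nabla X+\xi\circ X$, and hence
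\begin{equation}\label{eq:Zsmooth}
Z=|\nabla X|^2-c .
\end{equation}

We solve \eqref{eq:Y} in $\cC^{4/3}$. Let $G=(a-\Delta)^{-1}$ and $P_\xi Y:=2G(\nabla X\cdot\nabla Y)$. The assumption $\alpha>-4/3$ says that $(s-1)+\frac13>0$. So the product of $\nabla X\in\cC^{s-1}$ and $\nabla Y\in\cC^{1/3}$ is well defined and lies in $\cC^{s-1}\subset\cC^{-1/3}$. Proposition~\ref{prop:schauder} with $\theta=1/6$ gives, for some $C_0\ge1$ and all $\xi\in\cC^\alpha$,
\[
\|P_\xi Y\|_{4/3}\le C_0\,a^{-1/6}\|\xi\|_\alpha\|Y\|_{4/3}.
\]
Fix $a:=(2C_0R)^6$. Then $P_\xi$ has norm at most $\|\xi\|_\alpha/(2R)$, which is less than $1/2$ on $B_R$. Also, $G$ maps $\cC^{2s-2}$ to $\cC^{2s}\subset\cC^{4/3}$ with a norm bounded independently of $a$. Therefore
\[
Y:=(1-P_\xi)^{-1}GZ
\]
solves \eqref{eq:Y}, and $\|Y\|_{4/3}\lesssim R^2$. From
\[
Y-\tilde Y=(1-P_\xi)^{-1}\big(G(Z-\tilde Z)+P_{\xi-\tilde\xi}\,\tilde Y\big)
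\]
we get $\|Y-\tilde Y\|_{4/3}\lesssim R\eps$. Now set
\[
W:=X+Y,\qquad U:=-X-aY-|\nabla Y|^2 .
\]
The norm of $\cC^{4/3}$ controls $\|Y\|_s$, $\|Y\|_\infty$ and $\|\nabla Y\|_\infty$, so \eqref{eq:WU} follows.

For a smooth lift, $X$ and $Z$ are smooth. By \eqref{eq:Y}, $Y\in\cC^\beta$ then implies $Y\in\cC^{\beta+1}$, so $Y$ is smooth. Finally, \eqref{eq:Zsmooth} and \eqref{eq:Y} give
\[
\Delta W+|\nabla W|^2=\xi+c+X+\big(\Delta Y+Z+2\nabla X\cdot\nabla Y\big)+|\nabla Y|^2=\xi+c-U. \qedhere
\]
\end{proof}

\subsection{Definition of the operator and continuity of its spectrum}\label{sec:proof}

We now prove Theorem~\ref{main}, except for the statements about $\cD_\xi^\gamma$ (Section~\ref{sec:para}) and the linearity of $\cX^\alpha$ (Lemma~\ref{lem:X}).

\paragraph{Definition, and items 1, 2 and 5.}
For $\Xi\in B_R$, take $(W,U)$ from Lemma~\ref{lem:key}, and put
\[
\cH(\Xi):=\cH_{W,U},\qquad\cD_\Xi:=D(\cH_{W,U}).
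\]
By Proposition~\ref{prop:form}, this operator is self-adjoint, so its domain is dense and complete for the graph norm. The same proposition gives item 2 and the min-max formula over $\cD_\Xi$. Together with \eqref{eq:riccati}, it gives item 1. Item 5 on $B_R$ follows from Proposition~\ref{prop:res} and \eqref{eq:WU}.

\paragraph{Uniqueness.}
Suppose that two families satisfy items 1, 2 and 5 on $B_R$, and let $\Xi\in B_R$. Choose $z$ such that $-z$ is an eigenvalue of neither operator at $\Xi$, and choose smooth lifts converging to $\Xi$. The two families agree at these lifts by item 1. By item 5 their resolvents agree at $\Xi$, so the operators are equal. This proves uniqueness. It also shows that $\cH(\Xi)$ does not depend on $R$, so the family is defined on all of $\cX^\alpha$.

\paragraph{Item 4.}
Let $R=1+\|\Xi\|+\|\tilde\Xi\|$ and $\eps=\|\Xi-\tilde\Xi\|\le R$. Put $V=U+\|U\|_\infty$ and $w=\tilde W-W$. By \eqref{eq:WU} and the inequality $2/s<3$,
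\[
0\le V\lesssim R^8,\qquad\|w\|_s\lesssim R\eps,\qquad\|W\|_s^{2/s}+\|w\|_s^{2/s}\lesssim R^6 .
\]
We apply Proposition~\ref{prop:eig} twice. Passing from $0$ to $W$, and using \eqref{eq:U}, we get
\[
\lambda_n(W,V)\lesssim\lambda_n(0,V)+R^6\lesssim R^8(1+\Lambda_n(0)).
\]
Passing from $W$ to $\tilde W$, and using $2-s=|\alpha|$, we then get
\[
\lambda_n(\tilde W,U)-\lambda_n(W,U)=\lambda_n(\tilde W,V)-\lambda_n(W,V)
\le C\,R^{1+4|\alpha|}\,\eps\,(1+\Lambda_n(0))^{|\alpha|/2}.
\]
Here $1+4|\alpha|<7$. By \eqref{eq:U} and \eqref{eq:WU}, we also have $\lambda_n(\tilde W,\tilde U)-\lambda_n(\tilde W,U)\le CR^7\eps$. Adding the two bounds and exchanging $\Xi$ and $\tilde\Xi$ gives \eqref{eq:lip}. None of the constants depends on $L$.

\subsection{The min-max principle on paracontrolled distributions}\label{sec:para}

Fix $\Xi\in B_R$ and $2/3<\gamma<s$. In this subsection, constants may depend on $\Xi$, $R$ and $\gamma$. The next lemma is a case of Bony's paralinearization \cite{Bony}, and we prove it directly.

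\begin{lemma}\label{lem:para}
The map $f\mapsto e^{-W}f$ is an isomorphism from $\cD_\xi^\gamma$ onto $H^{2\gamma}$.
\end{lemma}

\begin{proof}
By \eqref{eq:mult}, this map is an automorphism of $H^\gamma$. Let $f\in H^\gamma$ and $j\ge0$. We write $\approx$ for equality up to a term of $L^2$ norm at most $C2^{-j(s+\gamma)}\|f\|_{H^\gamma}$. Taylor's formula gives the pointwise expansion
\[
e^{-\delta_yW}(f+\delta_yf)=f+\delta_yf-f\,\delta_yW+O\big(|y|^s|\delta_yf|+|y|^{2s}|f|\big).
\]
Integrating against $K_j(y)\,dy$ and using \eqref{eq:diff}, we find
\[
e^W\Delta_j(e^{-W}f)\approx\Delta_jf-f\Delta_jW\approx\Delta_jf-f\Delta_jX .
\]
The last step uses $W-X=Y\in\cC^{2s}$, which holds because the right side of \eqref{eq:Y} lies in $\cC^{2s-2}$.

Next, by the location of the Fourier supports, there is a fixed $N_0$ such that
\[
\Delta_j(f\prec X)=\sum_{|i-j|\le N_0}\Delta_j(S_{i-1}f\,\Delta_iX)
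\approx\sum_{|i-j|\le N_0}\Delta_j(f\Delta_iX)
\approx\sum_{|i-j|\le N_0}f\,\Delta_j\Delta_iX=f\Delta_jX .
\]
Both approximations use $\|\Delta_iX\|_\infty\lesssim2^{-is}$. The first also uses $\|f-S_{i-1}f\|_{L^2}\lesssim2^{-i\gamma}\|f\|_{H^\gamma}$. The second uses \eqref{eq:diff} and the identity $\Delta_j(fh)-f\Delta_jh=\int K_j(y)\,\delta_yf\;h(\cdot-y)\,dy$.

We conclude that $e^W\Delta_j(e^{-W}f)\approx\Delta_jf^\sharp$. Since $s+\gamma>2\gamma$, the errors remain square summable after multiplication by $2^{2\gamma j}$. The blocks of index $-1$ of $e^{-W}f$ and $f^\sharp$ have $L^2$ norm at most $C\|f\|_{L^2}$. Hence
\[
\|f\|_{H^\gamma}+\|e^{-W}f\|_{H^{2\gamma}}\asymp\|f\|_{H^\gamma}+\|f^\sharp\|_{H^{2\gamma}},
\]
and one side is finite exactly when the other is.
\end{proof}

\begin{proof}[Proof of item 3]
Put $t=2\gamma-1\in(0,s)$. We claim that the isomorphism $A:H^1\to H^{-1}$ of \eqref{eq:A} restricts to an isomorphism $H^{2\gamma}\to H^{2\gamma-2}$. It is bounded between these spaces by \eqref{eq:mult}. Conversely, let $v\in H^1$ with $Av\in H^{t-1}$. The identity
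\[
A\,\delta_yv=\delta_yAv+\dv\big((\delta_ye^{2W})\,\nabla v(\cdot-y)\big)
\]
gives $\|\delta_yv\|_{H^1}\lesssim\|\delta_yAv\|_{H^{-1}}+|y|^s\|v\|_{H^1}$. So $v\in H^{1+t}$ by \eqref{eq:diff}, which proves the claim.

By Proposition~\ref{prop:form} and Lemma~\ref{lem:para},
\[
\cD_\Xi=e^WA^{-1}L^2\ \subset\ e^WA^{-1}H^{2\gamma-2}=\cD_\xi^\gamma\ \subset\ e^WH^1 .
\]
The first inclusion is dense because $L^2$ is dense in $H^{2\gamma-2}$. Since $0<2-2\gamma<\gamma<s$, the formula $\cH(\Xi)=e^{-W}(A-1)e^{-W}+U$ and \eqref{eq:mult} give the bounded extension $\cD^\gamma_\xi\to H^{2\gamma-2}$. The same inequalities show that $\langle\cH(\Xi)f,f\rangle$ is defined by duality and is continuous on $\cD_\xi^\gamma$. The form $q_{W,U}$ is also continuous there, by Lemma~\ref{lem:para}. The two agree on $\cD_\Xi$, hence on $\cD_\xi^\gamma$. Now apply \eqref{eq:minmax} with $D=\cD_\xi^\gamma$.
\end{proof}

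\appendix
\section{The space of enhanced potentials}

It remains to show that $\cX^\alpha$ is a Banach space. The statement below is \cite[Lemma A.7]{AC}. The idea of adding a fast oscillation is taken from there and from \cite{CF}.

\begin{lemma}\label{lem:X}
The set $\cX^\alpha$ is the closure of $C^\infty\times C^\infty$ in $\cC^\alpha\times\cC^{2\alpha+2}$.
\end{lemma}

\begin{proof}
Smooth lifts are smooth pairs, so it suffices to approximate a smooth pair by smooth lifts. By \eqref{eq:Z}, the map $\Xi\mapsto(X,Z)$ is a homeomorphism from $\cC^\alpha\times\cC^{2\alpha+2}$ onto $\cC^s\times\cC^{2s-2}$, and it sends smooth pairs to smooth pairs. By \eqref{eq:Zsmooth}, the smooth lifts correspond to the pairs $(X,|\nabla X|^2-c)$ with $X$ smooth.

Let $X$ and $Z$ be smooth. For $c$ large, $c+Z-|\nabla X|^2$ is positive, so it equals $\frac12\phi^2$ with $\phi$ smooth. For $N\in\frac{2\pi}{L}\mathbb N$ large, put $X_N=X+N^{-1}\phi\sin(Nx_1)$. Then, uniformly on the torus,
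\[
|\nabla X_N|^2-c-Z=2\phi\,\partial_1X\cos(Nx_1)+\tfrac12\phi^2\cos(2Nx_1)+O(N^{-1}).
\]
The functions $\sin(Nx_1)$ and $\cos(Nx_1)$ have norm $O(N^\beta)$ in $\cC^\beta$, and multiplication by a smooth function is bounded on $\cC^\beta$. Since $s<1$, the pairs $(X_N,|\nabla X_N|^2-c)$ converge to $(X,Z)$ in $\cC^s\times\cC^{2s-2}$.
\end{proof}

\end{document}
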